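\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tend}{\hfill$\blacksquare$}

\title{Network Information Flow with Correlated Sources: \\
  A Short Proof without Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\it
Suppose that nodes $v_0\dots v_M$ observe correlated memoryless sources
$U_0\dots U_M$, that they are joined by independent discrete memoryless
channels of capacities $C_{ij}$, and that $v_0$ must recover all the
observations. The network may have cycles. A theorem of Barros and
Servetto, which extends earlier work of Han, says that this can be done if
\[
  H(U_S|U_{S^c}) \;<\; \sum_{i\in S,\,j\in S^c} C_{ij}
\]
for every non-empty $S\subseteq\{1\dots M\}$, and cannot be done if any of
these inequalities is strictly reversed. We give a short proof. Every node
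repeatedly sends random bin indices of all that it knows. The set of nodes
able to tell two source realizations apart can grow at most $M$ times. If
it never reaches $v_0$, then in every other round all the indices leaving
it must collide. This observation replaces the Slepian-Wolf theorem,
max-flow/min-cut and polymatroid intersection, and the only coding theorem
we use is Shannon's for a single channel. The converse is one application
of the chain rule. We also note that the strict inequality printed in the
original converse has to be read as a weak one.
\end{abstract}

\section{Introduction}

\subsection{The Sensor Reachback Problem}

In the reachback problem of Barros and Servetto~\cite{BS}, a group of
sensors must deliver correlated measurements to one collector. The sensors
may relay for each other over noisy point-to-point links, and the collector
may have measurements of its own. Any set $S$ of sensors gives an obstacle
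to doing this: the links leaving $S$ have to carry whatever the remaining
nodes do not know about the measurements in $S$. Theorem~1 of~\cite{BS}
says that there are no other obstacles.

\subsection{A View of the Problem in Terms of Collisions}

The proof in~\cite{BS} compresses each source with a Slepian-Wolf code and
routes the resulting bits. This calls for a rate vector that lies in the
Slepian-Wolf region and can also be carried by a flow. The argument
in~\cite[Sec.~II-B]{BS} verifies that such a vector implies the cut
conditions, but the construction needs the opposite implication. That
implication is true, and it is the substantial step: it comes from
max-flow/min-cut and the polymatroid argument of Han~\cite{Han80}.

We never choose source rates or routes. Instead we fix two source
realizations, and ask which nodes would see a difference between them. A
node that sees a difference passes it on to a neighbor unless two random
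bin indices collide. Keeping the difference away from the collector
therefore takes collisions on a whole cut, in nearly every round. This is
unlikely enough for a union bound over the typical realizations.

\subsection{Related Work}

\subsubsection{Correlated Sources and Flows}

Han~\cite{Han80} extended the theorem of Slepian and Wolf~\cite{SW} to
acyclic networks with one sink. The model of~\cite{BS} allows cycles and
arbitrary coding at the relays. Yassaee and Aref~\cite{YA} treat more
general relay networks, using submodularity and a covering argument for
polytopes.

\subsubsection{Random Binning in Networks}

Our typical-set count is the one in Cover's proof~\cite{Cover} of the
Slepian-Wolf theorem. Random maps at relays, analyzed through the set of
nodes that distinguish two messages, are due to Ahlswede, Cai, Li and
Yeung~\cite{ACLY}. Random network codes were applied to correlated sources
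by Song and Yeung~\cite{SY} and by Ho et al.~\cite{HMEK}. The closest
earlier proof is Han's~\cite{Han11}, which combines the methods
of~\cite{Cover} and~\cite{ACLY} for several sinks and noisy links. It
assumes an acyclic network, both to order the encoders and to obtain a
Markov chain in the converse, so it does not cover the theorem considered
here.

\subsubsection{Networks with Cycles}

The standard way to handle cycles is to unfold the network in time, apply
an acyclic coding theorem, and compare the cuts of the unfolded graph with
those of the original one; see~\cite{ACLY}, \cite{ADT}
and~\cite[Ch.~15]{EGK}. Nested sequences of cuts appear in such
comparisons, and in the work of Courtade and Wesel~\cite{CW}. Following a
single difference as it floods a network is the idea of Haeupler's analysis
of gossip~\cite{Hae}. It was extended to correlated data in~\cite{HCAM},
where the case of many sources is reduced to earlier coding theorems through
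systems of paths. Lemma~\ref{lem:collision} below draws on both the
unfolding and the flooding arguments.

\subsection{Main Contributions and Organization of the Paper}

The theorem is not new, and neither are the ingredients credited above.
Our contribution is a direct proof, in which:
\begin{itemize}
\item One pigeonhole estimate on the original graph handles the whole
  network. There is no rate allocation, flow, topological order, unfolded
  graph or acyclic case. With this estimate in place, the error analysis
  is that of ordinary random binning.
\item The converse is the usual cut-set argument, applied to one channel
  output at a time. This makes both auxiliary lemmas of~\cite{BS}
  unnecessary, including the one proved by a triple induction.
\end{itemize}
Section~\ref{sec:theorem} contains the definitions, the theorem and its
complete proof. Section~\ref{sec:implications} draws two consequences,
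and Section~\ref{sec:conclusions} concludes.

\section{The Coding Theorem}
\label{sec:theorem}

\subsection{Formal Definitions and Statement of the Theorem}

We use the model of~\cite{BS}. All alphabets are finite, and logarithms
are to base $2$. Each ordered pair of nodes $(v_i,v_j)$, $0\leq i,j\leq M$,
is joined by a discrete memoryless channel of capacity $C_{ij}\geq 0$. The
channels are independent of each other and of the sources. The source
emits i.i.d.\ copies of $(U_0\dots U_M)$, with alphabet $\mathcal{U}$, and
$v_i$ observes component $i$.

Time is divided into {\em periods} $k=1,2,\dots$, each of $N$ channel uses.
At the start of period $k$, node $v_i$ acquires a fresh block $U_i^N(k)$ of
$N$ source symbols. A {\em code} with windows $K$, $T$ and $W$ has:
\begin{itemize}
\item for each link $(i,j)$, an encoder that computes the $N$ inputs for a
  period from the $K$ latest source blocks at $v_i$ and the outputs
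  received by $v_i$ in the $T$ preceding periods (blocks that would precede
  period $1$ are fixed constants);
\item a decoder that estimates $U_1^N(k)\dots U_M^N(k)$ from $U_0^N(k)$ and
  the outputs received by $v_0$ in periods $k\dots k+W-1$.
\end{itemize}
Let $P_e^{(N)}$ be the supremum over $k$ of the probability that this
estimate is wrong. The sources can be {\em reliably communicated} if there
are codes with $P_e^{(N)}\to 0$ as $N\to\infty$, whose windows do not depend
on $N$.

A {\em cut} is a non-empty set $S\subseteq\{1\dots M\}$. We write
$S^c=\{0\dots M\}\setminus S$, and
\[
  h(S)=H(U_S|U_{S^c}), \qquad C(S)=\sum_{i\in S,\,j\in S^c}C_{ij}.
\]

\begin{theorem}[Barros and Servetto~\cite{BS}]
\label{thm:main}
If $h(S)<C(S)$ for every cut $S$, then the sources can be reliably
communicated to $v_0$. Conversely, if they can be reliably communicated,
then $h(S)\leq C(S)$ for every cut $S$.
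\end{theorem}

In~\cite{BS} the converse is printed with a strict inequality. The
argument there yields only the weak one, and the strict version is false
(see Section~\ref{sec:equality}). This is the only change we have made to
the statement.

Besides the weak law of large numbers and basic properties of entropy,
including Fano's inequality, we use only the channel coding
theorem~\cite[Thm.~7.7.1]{CT}: {\em for a discrete memoryless channel of
capacity $C$ and any $0\leq R<C$, there are codes of length $n$ with
$\lceil 2^{nR}\rceil$ messages whose maximal probability of error tends to
zero as $n\to\infty$.}

\subsection{Achievability Proof}

There are finitely many cuts, so we can fix $\theta\in(0,1)$, $\epsilon>0$
and an integer $L>M$ such that
\begin{equation}
  h(S)+\epsilon \;<\; \theta\Big(1-\frac{M}{L}\Big)C(S)
  \qquad\mbox{for every cut } S.
  \label{eq:slack}
\end{equation}
Put $n=\lfloor N/L\rfloor$ and $m_{ij}=\lceil 2^{n\theta C_{ij}}\rceil$. By
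the channel coding theorem, $n$ uses of link $(i,j)$ can carry one of
$m_{ij}$ messages with maximal probability of error at most $\gamma_n$, where
$\gamma_n\to 0$. (If $C_{ij}=0$, there is one message and no error.)

\subsubsection{Mechanics of the Code}

Each source block $u=(u_0\dots u_M)\in\mathcal{U}^N$ is processed on its
own, in $L$ rounds.

\begin{itemize}
\item {\em Encoding.} A node's {\em record} consists of its part of $u$ and
  all the messages it has decoded for this block. In round $t$, node $v_i$
  applies a map $f_{ij}^t$ to its record, and sends the resulting index in
  $\{1\dots m_{ij}\}$ to $v_j$ using the channel code, for each $j\neq i$.
  If no channel errors occur, the records are
  \[
    z_j^0(u)=u_j, \qquad
    z_j^t(u)=\Big(z_j^{t-1}(u),\;
       \big(f_{ij}^t(z_i^{t-1}(u))\big)_{i\neq j}\Big),
    \quad t=1\dots L.
  \]
  The maps are drawn at random. The values $f_{ij}^t(z)$, for all $i,j,t$
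  and all conceivable records $z$, are independent and uniform.

\item {\em Decoding.} Let $\mathcal{A}$ be the set of blocks $u$ of positive
  probability such that
  \[
    p(u_S|u_{S^c})\;\geq\;2^{-N(h(S)+\epsilon)}
    \qquad\mbox{for every cut } S.
  \]
  If exactly one $u'\in\mathcal{A}$ has $z_0^L(u')$ equal to the final
  record of $v_0$, the decoder outputs it. Otherwise it outputs a fixed
  default.

\item {\em Timing.} Divide each period into $L$ slots of length $n$, ignoring
  any remainder. Round $t$ for block $k$ takes place in slot $t$ of period
  $k+t-1$. Each slot thus serves one of the $L$ latest blocks, whose
  earlier rounds took place in the preceding $L-1$ periods, and block $k$
  is finished in period $k+L-1$. The rule is the same in every period, so
  this is a code with $K=T=W=L$.
\end{itemize}

\subsubsection{Analysis of the Probability of Error}

The graph enters the analysis only through the following lemma.

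\begin{lemma}
\label{lem:collision}
Let $u\neq u'$ be blocks with $u_0=u'_0$. There is a cut $S$ such that
$u_{S^c}=u'_{S^c}$ and, over the choice of the maps,
\[
  \Pr\big[z_0^L(u)=z_0^L(u')\big]\;\leq\;2^L\,2^{-(L-M)n\theta C(S)}.
\]
\end{lemma}

\noindent{\it Proof:}
Let $D_t=\{i: z_i^t(u)\neq z_i^t(u')\}$. Records are never erased, so
$D_0\subseteq D_1\subseteq\dots\subseteq D_L$. The set $D_0$ is a cut.
Among the cuts containing it, let $S$ have the least capacity, and put
$q=2^{-n\theta C(S)}$. Since $S\supseteq D_0$, we have $u_{S^c}=u'_{S^c}$.

Call round $t$ {\em idle} if $0\notin D_{t-1}$ and $D_t=D_{t-1}$. Condition
on the maps of all earlier rounds. They determine the records after round
$t-1$, and hence the set $D=D_{t-1}$. If $0\in D$, the round is not idle.
Otherwise $D$ is a cut containing $D_0$, and the round is idle only if, for
all $i\in D$ and $j\notin D$, the fresh map $f_{ij}^t$ takes the same value
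at the two distinct points $z_i^{t-1}(u)$ and $z_i^{t-1}(u')$. This has
probability
\[
  \prod_{i\in D,\,j\notin D}\frac{1}{m_{ij}}
  \;\leq\;2^{-n\theta C(D)}\;\leq\;q.
\]
By successive conditioning, any $L-M$ prescribed rounds are therefore all
idle with probability at most $q^{L-M}$.

If $z_0^L(u)=z_0^L(u')$, then every $D_t$ lies in $\{1\dots M\}$. The chain
then grows in at most $M$ rounds, so some $L-M$ rounds are idle. There are
at most $2^L$ choices for these rounds.
\tend

\medskip
Suppose first that there are no channel errors, and that the true block is
$u\in\mathcal{A}$. Decoding can fail only if some other $u'\in\mathcal{A}$
gives the same record at $v_0$, which requires $u'_0=u_0$. Group these
competitors $u'$ by the cut that Lemma~\ref{lem:collision} assigns to them.
Those assigned to $S$ agree with $u$ on $S^c$, and each has
$p(u'_S|u_{S^c})\geq 2^{-N(h(S)+\epsilon)}$. Hence there are at most
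$2^{N(h(S)+\epsilon)}$ of them. The probability of error without channel
errors, averaged over the maps, is thus at most
\[
  \delta_N\;=\;\Pr[U^N\notin\mathcal{A}]
   \;+\;2^L\sum_S 2^{N(h(S)+\epsilon)-(L-M)n\theta C(S)}.
\]
The first term tends to zero by the weak law of large numbers. The second
tends to zero by~(\ref{eq:slack}), because $L$ is fixed and
$(L-M)n/N\to 1-M/L$. Fix maps that do at least as well as the average.

On the noisy network, a block involves $LM(M+1)$ transmissions. Each fails
with probability at most $\gamma_n$, whatever message it carries. If none
fails, the records are the $z_j^t(u)$ above. Therefore
\[
  P_e^{(N)}\;\leq\;\delta_N+LM(M+1)\gamma_n\;\longrightarrow\;0,
\]
which proves the first half of Theorem~\ref{thm:main}.
\tend

\subsection{Converse Proof}

Fix a code, a cut $S$ and an integer $B\geq 1$, and run the network for
$B+W-1$ periods. Let $A=(U_S^N(1)\dots U_S^N(B))$, and let $Z_0$ consist of
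all source blocks observed in $S^c$ during the run. List the individual
uses of links that end in $S^c$ in order of time, breaking ties arbitrarily.
Let $X_\ell$ and $Y_\ell$ be the input and output of the $\ell$-th use,
$\ell=1\dots r$, and put $Z_\ell=(Z_0,Y_1\dots Y_\ell)$.

The channels are independent and memoryless, so
$(A,Z_{\ell-1})\to X_\ell\to Y_\ell$ is a Markov chain. Consequently
\[
  I(A;Y_\ell|Z_{\ell-1})\;\leq\;I(X_\ell;Y_\ell|Z_{\ell-1})
  \;\leq\;I(X_\ell;Y_\ell).
\]
Say that this use is on link $(i,j)$. If $i\in S^c$, then $X_\ell$ is a
function of $Z_{\ell-1}$, and the middle term is zero. If $i\in S$, the
last term is at most $C_{ij}$. Summing over $\ell$, the chain rule gives
\[
  H(A|Z_0)-H(A|Z_r)\;\leq\;(B+W-1)\,N\,C(S).
\]
Since the source is i.i.d., $H(A|Z_0)=BNh(S)$. The estimates of blocks
$1\dots B$ are functions of $Z_r$, so Fano's inequality, applied to each
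block, gives $H(A|Z_r)\leq B\big(1+P_e^{(N)}N\log|\mathcal{U}|\big)$.
Dividing by $BN$ and letting $B\to\infty$, we obtain
\[
  h(S)\;\leq\;C(S)+\frac{1}{N}+P_e^{(N)}\log|\mathcal{U}|.
\]
Letting $N\to\infty$ along a reliable sequence of codes completes the proof
of Theorem~\ref{thm:main}.
\tend

\subsection{Special Cases}

\subsubsection{Equality on a Cut}
\label{sec:equality}

Take $M=1$, let $U_0$ be constant and $U_1$ a fair bit, and let the link
from $v_1$ to $v_0$ be a noiseless binary channel. Uncoded transmission
makes no errors, yet $h(\{1\})=C(\{1\})=1$. So the inequality in the
converse cannot be made strict. As usual for a coding theorem, the
admissible region is determined up to its boundary.

\subsubsection{No Cooperation}

If the only links of positive capacity lead to $v_0$, the set $D_t$ can grow
only by acquiring node $0$. One round is then enough, and the argument
becomes Cover's proof of the Slepian-Wolf theorem. Passing to an arbitrary
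network costs only the count of idle rounds in Lemma~\ref{lem:collision}.

\section{Implications of the Proof}
\label{sec:implications}

\subsection{Separation}

Each channel code was chosen for its link alone, and the maps $f_{ij}^t$
depend on the channels only through the numbers $m_{ij}$. The proof
therefore shows that channel coding can be separated from the processing of
the sources without loss.

\subsection{Several Sinks}

The random encoders do not single out $v_0$. Suppose that several nodes each
want all the sources, and call a non-empty set of nodes a cut if it omits at
least one of them. We can add the error bounds for these nodes before fixing
the maps, and apply the converse to each in turn. Theorem~\ref{thm:main}
then holds as stated. For memoryless sources and channels, this is the
multicast theorem of~\cite{Han11} with cycles allowed.

\section{Conclusions}
\label{sec:conclusions}

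\subsection{Summary}

The cut conditions suffice because an increasing chain of subsets of
$\{1\dots M\}$ grows at most $M$ times, and every round in which it fails to
grow costs a collision across a cut. They are necessary because only the
links crossing a cut bring new information to the side of the sink.

\subsection{Discussion}

The flow construction of~\cite{Han80,BS} gives two things that go beyond the
statement of Theorem~\ref{thm:main}, and that our proof does not give. It
shows that, with one sink, relays need only forward bits. It also has
windows that depend on the network alone, whereas our $L$, though independent
of $N$, grows as the cut conditions become tight. Flows are needed here for
these refinements, and not for deciding when reliable communication is
possible.

\end{document}
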